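\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\ex}{ex}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Edge-colorings avoiding monochromatic cliques: extremal graphs with bounded parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $(k_1,\dots,k_r)$, the Erd\H{o}s--Rothschild problem asks for the $n$-vertex graphs with the most $r$-edge-colorings in which no color $i$ contains $K_{k_i}$. For triangles, the first unsolved case is that of five colors, where the maximum was only known to be $6^{n^2/4+o(n^2)}$. We prove that it is $(C+o(1))6^{n^2/4}$, where $C$ depends on $n$ modulo $4$ and is the maximum of an explicit function. We also determine the extremal graphs up to a bounded number of vertices: they are complete multipartite, with four parts of size $n/4+O(1)$ and between one and eight parts of bounded size. In particular, no Tur\'an graph is extremal. For two colors, we find the order of magnitude for every pair of forbidden cliques, and we prove a conjecture of Pikhurko and Staden that identifies the extremal graph for $(k+1,k)$. The proofs combine symmetrization by H\"older's Inequality with an asymptotic count of the colorings of complete multipartite graphs.
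\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem~\cite{Tur} determines the largest number $\ex(n,K_k)$ of edges in an $n$-vertex graph with no copy of $K_k$. It is attained only by the Tur\'an graph $T_{k-1}(n)$, the complete multipartite graph with $k-1$ parts whose sizes differ by at most one.

Erd\H{o}s and Rothschild~\cite{Erd} proposed counting colorings instead of edges. Given $\kk=(k_1,\dots,k_r)$, call an $r$-coloring of the edges of a graph $G$ \emph{good} if, for every $i$, there is no $K_{k_i}$ in color $i$. Let $c_\kk(G)$ be the number of good colorings, and let $c_\kk(n)$ be its maximum over $n$-vertex graphs. A graph attaining this maximum is \emph{extremal}. We omit $\kk$ when it is clear, and $n$ is always large.

Suppose first that all $k_i$ equal $k$. For $r\in\{2,3\}$ the extremal graph is $T_{k-1}(n)$, by work of Yuster~\cite{Yus} and of Alon, Balogh, Keevash and Sudakov~\cite{ABKS}. For $r=4$, Pikhurko and Yilma~\cite{PY} showed that it is $T_4(n)$ if $k=3$ and $T_9(n)$ if $k=4$. For triangles it is $T_8(n)$ when $r=6$, by Botler, Corsten, Dankovics, Frankl, H\`an, Jim\'enez and Skokan~\cite{BCD}, and also when $r=7$, by Pikhurko and Staden~\cite{PS2}.

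Benevides, Hoppen and Sampaio~\cite{BHS} combined H\"older's Inequality with Zykov's symmetrization to show that, for any forbidden color pattern of a clique, some extremal graph is complete multipartite. Pikhurko, Staden and Yilma~\cite{PSY} independently proved this for every $\kk$, and reduced the growth rate of $c_\kk(n)$ to a finite optimization problem. Pikhurko and Staden~\cite{PS1,PS2} later gave an exact theory, valid when the solutions of that problem have the \emph{strong extension property}. They point out two situations in which the growth rate is known but this property fails: triangles with five colors, and two colors with $k_1\ne k_2$. These are the subject of this paper.

For five colors, it is shown in~\cite{BCD} that $c(n)=6^{n^2/4+o(n^2)}$, and that this rate is attained by two-parameter families of complete multipartite graphs, which include $T_4(n)$ and $T_8(n)$. Which graphs are extremal has remained open; see~\cite{PS2} and~\cite[Section~1.1]{GPPS}. We shall see that the answer involves parts of bounded size.

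A \emph{shape} is a tuple $(n_1,n_2,n_3,n_4;S)$, where the $n_i$ are integers and $S$ is a complete multipartite graph on $m\ge0$ vertices. The graphs of this shape are the joins of $S$ with $K_{n_1+t,\dots,n_4+t}$, for large $t$. Its \emph{residue} is $n_1+\dots+n_4+m$ modulo $4$. For $y,y'\in\{\pm1\}^3$, let $d_0(y,y')$ be the Hamming distance in which the three coordinates have weights $1,2,2$. Define
\[
Z_S(z)=6^{-m^2/4}\sum_{y:V(S)\to\{\pm1\}^3}\ \prod_{v\in V(S)}z^{y_v^1}\prod_{uv\in E(S)}d_0(y_u,y_v)
\]
and
\begin{equation}\label{eq:Psi}
\Psi(n_1,n_2,n_3,n_4;S)=30\sum_{ab|cd}2^{-((n_a-n_b)^2+(n_c-n_d)^2)/2}\,(2/3)^{\Delta^2/4}\,Z_S\big((2/3)^{\Delta/2}\big).
\end{equation}
The sum is over the three partitions of $\{1,2,3,4\}$ into two pairs, and $\Delta=n_a+n_b-n_c-n_d$. The sign of $\Delta$ is irrelevant, as $Z_S(z)=Z_S(1/z)$.

\begin{theorem}\label{thm:five}
Let $\kk=(3,3,3,3,3)$ and $j\in\{0,1,2,3\}$. The function $\Psi$ attains a maximum $C_j$ on the shapes of residue $j$, and
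\[
c_\kk(n)=(C_j+o(1))\,6^{n^2/4}\qquad\text{for } n\equiv j \pmod 4.
\]
For large $n$, every extremal graph has a shape that attains this maximum. It is complete multipartite, with four parts of size $n/4+O(1)$ and between one and eight further parts. The further parts have at least four and at most $O(1)$ vertices in total.
\end{theorem}

Thus no Tur\'an graph is extremal, in contrast with all the cases listed above. For instance, when $8\mid n$, the join of $T_4(n-8)$ with $K_8$ has more than $4.5$ times as many good colorings as $T_8(n)$. Theorem~\ref{thm:five} falls short of a complete answer in one respect: we do not identify the shapes that maximize $\Psi$, so the exact sizes of the bounded parts remain open. Conjecture~\ref{conj} gives our candidates.

For two colors with $k>\ell$, the estimate $c_{(k,\ell)}(n)=2^{\ex(n,K_\ell)+o(n^2)}$ is known~\cite{PS1}, and the order of magnitude was found in~\cite{PS2} for $k=\ell+1$. We obtain it in general.

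\begin{theorem}\label{thm:order}
For all fixed $k\ge\ell\ge3$ we have $c_{(k,\ell)}(n)=\Theta\big(2^{\ex(n,K_\ell)}\big)$.
\end{theorem}

The next statement was conjectured by Pikhurko and Staden~\cite[Section~1.3]{PS2}, who verified it by computer for $k\le10$.

\begin{theorem}\label{thm:two}
Let $k\ge3$, $q=k-1$ and $0\le j<q$. The function
\[
f(m)=\begin{cases}2^{-\binom m2}\big(q-\frac{j-m}2\big)^m,&0\le m\le j,\\[2pt]
2^{\,j-\binom{m+1}2}(q+m-j)^m,&j<m\le q,\end{cases}
\]
has a unique maximizer $m^*$. For $n\equiv j\pmod q$ we have $c_{(k+1,k)}(n)=(f(m^*)+o(1))\,2^{\ex(n,K_k)}$. For large $n$, the only extremal graph is the join of $T_q(n-m^*)$ with an independent set of size $m^*$.
\end{theorem}

The argument has two stages. Section~\ref{sec:sym} recalls the symmetrization of~\cite{BHS}. It bounds the number of parts, which is what keeps the relevant sums bounded, and its equality case later excludes extremal graphs that are not complete multipartite. Section~\ref{sec:count} counts the colorings of a complete multipartite graph, up to a negligible error, without any extension property. There we use F\"uredi's stability theorem~\cite{Fur} and a vertex-deletion recursion in the tradition of~\cite{EKR,ABKS}. Describing bipartite color classes by sign vectors is close to the Hadamard matrix description in~\cite{PS2}, and extremal graphs with a bounded part were first noticed for $(4,3)$; see~\cite{PSY,PS2}. The theorems are proved in Sections~\ref{sec:five} and~\ref{sec:two}.

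\section{Results that hold for every sequence of forbidden cliques}\label{sec:sym}

In this section $\kk$ is arbitrary. The following lemma is due to Benevides, Hoppen and Sampaio~\cite[Section~2]{BHS}, who state it for color patterns. We include a proof for our setting. \emph{Twins} are non-adjacent vertices with the same neighborhood.

\begin{lemma}\label{lem:sym}
Let $G$ be extremal.
\begin{itemize}
\item[(a)] Let $u,v$ be non-adjacent. For a good coloring $\psi$ of $G-u-v$, let $f_u(\psi)$ and $f_v(\psi)$ count its good extensions to $G-v$ and to $G-u$, respectively. Then $f_u=f_v$, and replacing $v$ by a twin of $u$ gives an extremal graph.
\item[(b)] If $uv,uw\notin E(G)$ and $vw\in E(G)$, then deleting the edge $vw$ gives an extremal graph.
\end{itemize}
\end{lemma}

\begin{proof}
(a) No clique contains both $u$ and $v$, so $c(G)=\sum_\psi f_u(\psi)f_v(\psi)$. The two graphs obtained by replacing one of $u,v$ by a twin of the other have $\|f_u\|_2^2$ and $\|f_v\|_2^2$ good colorings. Both numbers are at most $c(G)$, so $\|f_u-f_v\|_2^2\le0$. The claims follow.

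(b) Let $H=G-u-v-w$. For a good coloring $\psi$ of $H$, let $g_u(\psi)$ count the good extensions to the edges between $u$ and $H$, and define $g_v,g_w$ likewise. Replacing $v$ by a twin $u'$ of $u$ gives an extremal graph $G_1$ in which $\{u,u',w\}$ is independent. By (a), applied to $u$ and $w$ in $G_1$, we have $g_w(\psi)=g_u(\psi)$ whenever $g_u(\psi)>0$. By symmetry the same holds for $g_v$. Therefore $c(G-vw)=\sum g_ug_vg_w=\sum g_u^2g_w=c(G_1)$.
\end{proof}

A graph with no triple $u,v,w$ as in (b) is complete multipartite. Also, a graph with a good coloring has no clique whose order is the Ramsey number $R(\kk)$. This gives the following.

\begin{cor}\label{cor:sym}
Every extremal graph can be turned into a complete multipartite extremal graph by repeated applications of Lemma~\ref{lem:sym}(b). Every complete multipartite extremal graph has fewer than $R(\kk)$ parts.
\end{cor}

\section{Colorings of complete multipartite graphs: auxiliary results}\label{sec:count}

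We treat two models at once. There are $s$ \emph{restricted} colors $1,\dots,s$ and $b$ further colors, where
\[
\text{(A)}\quad q=2,\ s=5,\ b=0,\qquad\text{or}\qquad\text{(B)}\quad q\ge2,\ s=1,\ b=1.
\]
A coloring is \emph{admissible} if no restricted color contains $K_{q+1}$. Let $a(G)$ be the number of admissible colorings of $G$.

Put $\Omega=[q]^s$ and $d(y,z)=b+|\{c:y^c\ne z^c\}|$ for $y,z\in\Omega$. An \emph{assignment} is a map $x:V(G)\to\Omega$. Each coordinate $x^c$ splits the vertices into $q$ \emph{classes}, and a \emph{relabeling} of $x$ permutes the names of the classes in each coordinate. An edge $uv$ of a restricted color $c$ is a \emph{conflict} if $x_u^c=x_v^c$. A coloring without conflicts \emph{follows} $x$, and is then admissible. The number of colorings that follow $x$ is
\[
\omega(x)=\prod_{uv\in E(G)}d(x_u,x_v),\qquad\text{and we put}\qquad W(G)=\sum_x\omega(x).
\]

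We compare $d$ with a function $D$ that factorizes. In (B) let $D=d$. In (A) let $D=2^{d/2}$ if $d$ is even and $D=2^{d/2}(9/8)^{1/2}$ if $d$ is odd:
\[
\begin{array}{c|cccccc}d&0&1&2&3&4&5\\\hline D&1&3/2&2&3&4&6\end{array}
\]
In both models $D\ge\max\{1,d\}$, and for distinct points
\begin{equation}\label{eq:D}
3/2\le D\le6,\qquad \max\{1,d-\tfrac12\}\le\tfrac78D.
\end{equation}
In (A), regard the parity of $y^1+\dots+y^5$ as a sixth coordinate of $y$. Then $\log D(y,z)$ is the sum of $a_i$ over the coordinates $i$ in which $y$ and $z$ differ. Here $a_1=\dots=a_5=\frac12\log2$ and $a_6=\frac12\log\frac98$ in (A), while $a_1=\log2$ in (B). Let
\[
Q=(1-1/q)\sum_ia_i,\qquad N=N(n)=e^{Qn^2/2}.
\]
Thus $N=6^{n^2/4}$ in (A) and $N=2^{(1-1/q)n^2/2}$ in (B). If $n_{i,h}$ is the size of class $h$ in coordinate $i$, then
\begin{equation}\label{eq:gauss}
\prod_{\{u,v\}}D(x_u,x_v)=N\exp\Big(-\frac12\sum_{i,h}a_i(n_{i,h}-n/q)^2\Big)\le N,
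\end{equation}
where the product is over all pairs of vertices.

The main result of this section is the following.

\begin{theorem}\label{thm:count}
Fix $p$. Uniformly over the complete multipartite graphs $G$ with $n$ vertices and at most $p$ parts, $W(G)=O(N)$ and
\[
a(G)=\frac{W(G)}{(q!)^s}+o(N).
\]
\end{theorem}

We begin with the bound on $W(G)$. Let $\Gamma_t=\sum_{y\in\Omega^t}\prod_{i<i'}D(y_i,y_{i'})^{-1}$.

\begin{lemma}\label{lem:Gamma}
We have $\Gamma_t\to|\Omega|$ as $t\to\infty$, so $\Gamma=\sup_t\Gamma_t$ is finite. If $G$ is complete multipartite with at most $p$ parts, then $W(G)\le\Gamma^pN$. The assignments that are not constant on a given part of size $t\ge1$ contribute at most $(\Gamma_t-|\Omega|)\Gamma^{p-1}N$.
\end{lemma}

\begin{proof}
If the most frequent entry of $y\in\Omega^t$ occurs $t-i$ times, then at least $i(t-i)\ge it/|\Omega|$ pairs of entries differ. Hence
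\[
0\le\Gamma_t-|\Omega|\le|\Omega|\sum_{i\ge1}\big(t|\Omega|(2/3)^{t/|\Omega|}\big)^i\longrightarrow0.
\]
By~\eqref{eq:gauss}, $\omega(x)\le N\prod_{uv\notin E(G)}D(x_u,x_v)^{-1}$. The sum of the last product over $x$ factorizes over the parts.
\end{proof}

We use two known facts. The first is a standard consequence of the Regularity Lemma, obtained by taking blow-ups of cluster graphs as in~\cite{EFR}.

\begin{lemma}\label{lem:EFR}
For every $\eps>0$ and large $n$, there is a family of at most $e^{\eps n^2}$ $K_{q+1}$-free graphs on $[n]$ such that every $K_{q+1}$-free graph on $[n]$ has at most $\eps n^2$ edges outside some member of the family.
\end{lemma}

\begin{lemma}[F\"uredi~\cite{Fur}]\label{lem:Fur}
A $K_{q+1}$-free graph with $n$ vertices and $\ex(n,K_{q+1})-t$ edges can be made $q$-partite by deleting at most $t$ edges. It therefore differs from a complete $q$-partite graph in at most $3t$ pairs.
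\end{lemma}

\begin{lemma}\label{lem:stab}
Fix $\eps>0$. For any $n$-vertex graph, all but $o(N)$ admissible colorings have at most $\eps n^2$ conflicts with some assignment.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:EFR} with $\eps_0\ll\eps$ to each restricted color. This associates $K_{q+1}$-free graphs $T_1,\dots,T_s$ with every admissible coloring. Fix such a tuple and put
\[
\tau=\sum_c\big((1-1/q)n^2/2-e(T_c)\big),\qquad L(uv)=b+|\{c:uv\in T_c\}|,\qquad P=\prod_{\{u,v\}}\max\{1,L(uv)\}.
\]
By Lemma~\ref{lem:Fur}, there is an assignment $x$ such that the graphs $T_c$ differ from the complete $q$-partite graphs defined by the $x^c$ in at most $3\tau$ pairs in total.

We claim that $P\le(27/32)^\tau N$. In (B) we have $P=2^{-\tau}N$. In (A), at most $n^2/4$ pairs have $d(x_u,x_v)$ odd, so at most $n^2/4+3\tau$ pairs have $L(uv)$ odd. Since $\sum L(uv)=5n^2/4-\tau$, the definition of $D$ gives
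\[
P\le2^{(5n^2/4-\tau)/2}\,(9/8)^{(n^2/4+3\tau)/2}=(27/32)^\tau N.
\]

If $\tau\le\eps n^2/4$, the colorings associated with the tuple have at most $s\eps_0n^2+3\tau\le\eps n^2$ conflicts with $x$. The other tuples account for at most $e^{\eta n^2}(27/32)^{\eps n^2/4}N$ colorings. Here $e^{\eta n^2}$ bounds the choices of the tuple and of the exceptional edges with their colors, and $\eta\to0$ as $\eps_0\to0$.
\end{proof}

From now on $\delta>0$ is a sufficiently small constant depending on $q$, and $\delta_1=10^qq\delta$.

\begin{definition}
A pair $(\chi,x)$ of a coloring and an assignment is \emph{typical} if:
\begin{itemize}
\item[(T1)] there are at most $\delta^3n^2$ conflicts;
\item[(T2)] $|n_{i,h}-n/q|\le\delta n$ for all $i$ and $h$, including the sixth coordinate in (A);
\item[(T3)] for each restricted color $c$, any two sets $X,Y$ of at least $\delta n$ vertices, lying in different classes of $x^c$, are joined by at least $|X||Y|/10$ edges of color $c$.
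\end{itemize}
\end{definition}

\begin{lemma}\label{lem:typ}
There is $\eps>0$ such that, for any $n$-vertex graph, only $o(N)$ pairs $(\chi,x)$ with at most $\eps n^2$ conflicts fail to be typical.
\end{lemma}

\begin{proof}
Take $\eps\ll\delta$, so that (T1) holds. Choose $x$, the conflicts with their colors and, if (T3) fails, witnesses $c,X,Y$. There are at most $e^{\eta n^2}$ choices, where $\eta\to0$ as $\eps\to0$.

If (T2) fails, then by~\eqref{eq:gauss} there are at most $N\exp(-\frac12\delta^2n^2\min_ia_i)$ ways to complete the coloring. If (T3) fails, give each completion the weight $2^{-i}$, where $i$ is the number of edges of color $c$ between $X$ and $Y$. A pair in $X\times Y$ contributes a factor at most $\max\{1,d-\frac12\}\le\frac78D$ to the total weight, and any other pair contributes at most $D$. So at most $(2^{1/10}\cdot\frac78)^{|X||Y|}N$ completions have $i<|X||Y|/10$. As $2^{1/10}\cdot\frac78<1$, the lemma follows.
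\end{proof}

\begin{lemma}\label{lem:use}
Let $(\chi,x)$ be typical and let $c$ be a restricted color.
\begin{itemize}
\item[(a)] If $t\le q$ sets of at least $\delta_1n$ vertices lie in distinct classes of $x^c$, then there is a $K_t$ of color $c$ with one vertex in each set.
\item[(b)] If $\chi$ has at most $2\delta^3n^2$ conflicts with $x'$, then, after relabeling, $x'^c$ and $x^c$ differ on at most $q^2\delta n$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (T3), all but at most $(q-1)\delta n$ vertices of the first set are joined in color $c$ to at least a tenth of each other set. Pick such a vertex, pass to its neighborhoods and repeat. All sets keep at least $q\delta n$ vertices.

(b) Call the intersection of a class of $x^c$ with a class of $x'^c$ \emph{big} if it has at least $\delta n$ vertices. A class of $x'^c$ contains at most one big intersection, as otherwise (T3) gives $\delta^2n^2/10>2\delta^3n^2$ conflicts with $x'$. By (T2), each class of $x^c$ contains at least one. So the big intersections match the classes bijectively, and they miss at most $q^2\delta n$ vertices.
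\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The bound on $W(G)$ is Lemma~\ref{lem:Gamma}. We count separately the colorings that follow some assignment and those that do not.

\smallskip\noindent\textbf{Step 1.} There are $W(G)$ pairs $(\chi,x)$ in which $\chi$ follows $x$. Call such a pair \emph{rigid} if it is typical and $\chi$ follows only relabelings of $x$. A coloring in a rigid pair lies in exactly $(q!)^s$ pairs, all of them rigid. We show that only $o(N)$ pairs are not rigid. It follows that $W(G)/(q!)^s+o(N)$ colorings follow some assignment.

By Lemma~\ref{lem:typ} we need only consider typical pairs. Suppose that $\chi$ also follows $x'$, which is not a relabeling of $x$. Relabel $x'$ as in Lemma~\ref{lem:use}(b), and choose $v$ and $c$ with $x_v'^c=h\ne x_v^c$. Then $v$ has at most $q^2\delta n$ neighbors of color $c$ in class $h$ of $x^c$, a class with at least $n/(2q)$ vertices. For fixed $x,v,c,h$, the weighting argument of Lemma~\ref{lem:typ} bounds the number of such $\chi$ by
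\[
2^{q^2\delta n}(7/8)^{n/(2q)}\,N\prod_{uw\notin E(G),\ u,w\ne v}D(x_u,x_w)^{-1}.
\]
The last product sums to at most $|\Omega|\Gamma^p$ over all $x$. Summing also over $v,c,h$ gives $o(N)$, since $\delta$ is small.

\smallskip\noindent\textbf{Step 2.} Let $A(n)$ be the maximum of $a(G)$ over the graphs in the theorem. By Lemmas~\ref{lem:stab} and~\ref{lem:typ}, all but $o(N)$ admissible colorings belong to a typical pair. Let $(\chi,x)$ be typical, where $\chi$ is admissible and follows no assignment.

By Lemma~\ref{lem:use}(a), for each vertex $v$ and each restricted color $c$, some class $z_v^c$ of $x^c$ contains fewer than $\delta_1n$ neighbors of $v$ in color $c$. As $\chi$ does not follow the assignment $z$, there is an edge $uv$ of a restricted color $c$ with $z_u^c=z_v^c$. By Lemma~\ref{lem:use}(a) with $t=q-1$, some class $h\ne z_u^c$ of $x^c$ contains fewer than $\delta_1n$ common neighbors of $u$ and $v$ in color $c$. Let $X$ consist of these common neighbors, together with all $w$ such that $uw$ has a restricted color $c'$ with $x_w^{c'}=z_u^{c'}$, or $vw$ has a restricted color $c'$ with $x_w^{c'}=z_v^{c'}$. Then $|X|\le(2s+1)\delta_1n$.

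We now count such colorings, writing $\eta$ for a quantity that tends to $0$ with $\delta$. There are $O(n^2)$ choices for $u,v,c,h,z_u,z_v$, and at most $A(n-2)$ for the coloring of $G-u-v$. Given these, there are at most $e^{\eta n}$ choices for $x$. Indeed, if $(\chi_0,x_0)$ is one typical pair extending this coloring, then every candidate $x$ has at most $\delta^3n^2+2n$ conflicts with $\chi_0$, so Lemma~\ref{lem:use}(b) applies. There are at most $e^{\eta n}$ choices for $X$ and the colors of the edges from $\{u,v\}$ to $X$.

For any other vertex $w$, the edges from $w$ to $\{u,v\}$ can be colored in at most $D(z_u,x_w)D(z_v,x_w)$ ways. If $x_w^c=h$, this bound improves by a factor $35/36$, by~\eqref{eq:D}: either one of the two edges is absent, or they may not both have color $c$. There are at least $n/(2q)$ such vertices $w$. Finally, (T2) gives $\prod_wD(y,x_w)\le e^{(Q+2\delta)n}$ for every $y\in\Omega$. The number of colorings is thus at most
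\[
O(n^2)\,e^{(2Q+4\delta+2\eta)n}(35/36)^{n/(2q)}A(n-2)\le e^{-\beta n}N(n)\frac{A(n-2)}{N(n-2)}
\]
for some $\beta>0$.

Consequently $A(n)/N(n)\le\Gamma^p+o(1)+e^{-\beta n}A(n-2)/N(n-2)$. So $A(n)/N(n)$ is bounded, and only $o(N)$ admissible colorings follow no assignment.
\end{proof}

\section{$5$-colorings avoiding monochromatic triangles}\label{sec:five}

In this section $\kk=(3,3,3,3,3)$ and we use model (A), written with $\Omega=\{\pm1\}^5$. Thus $d$ is the Hamming distance, and $c(G)=W(G)/32+o(N)$ for complete multipartite graphs with boundedly many parts. By~\eqref{eq:gauss},
\begin{equation}\label{eq:weight}
\frac{\omega(x)}N=\exp\Big(-\frac12\sum_{i,h}a_i(n_{i,h}-n/2)^2\Big)\prod_{uv\in E(G)}\frac{d(x_u,x_v)}{D(x_u,x_v)}\prod_{uv\notin E(G)}\frac1{D(x_u,x_v)}.
\end{equation}
Every factor is at most $1$.

Consider a sequence of complete multipartite graphs whose orders $n$ tend to infinity. Call it \emph{convergent} if the following hold.
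\begin{itemize}
\item The number of parts is constant, and their relative sizes converge.
\item Each part is either \emph{small}, of constant size, or \emph{large}, of size tending to infinity.
\item The ratio $\omega(x)/N$ converges for each of the finitely many assignments $x$ that are constant on the large parts.
\end{itemize}
Every sequence with boundedly many parts has a convergent subsequence. An assignment as in the last item \emph{survives} if the limit is positive. By Lemma~\ref{lem:Gamma}, all other assignments together contribute $o(N)$ to $W(G)$.

Single out one of the five coordinates and write points as $(\sigma,h)$, with $\sigma\in\{\pm1\}$ and $h\in\{\pm1\}^4$. Each of the two parity classes of $\{\pm1\}^4$ has the form $\Lambda=\{\pm h_1,\dots,\pm h_4\}$, with $h_1,\dots,h_4$ orthogonal. We call $\{\pm1\}\times\Lambda$ a \emph{frame}, so there are ten frames. A frame consists of four \emph{directions} $\{\pm1\}\times\{\pm h_i\}$. Within a direction, the distances from any point to the other three are $1$, $4$ and $5$. We call $(\sigma,h_i),(\sigma,-h_i)$ an \emph{antipodal pair} of sign $\sigma$.

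\begin{lemma}\label{lem:frame}
A surviving assignment maps all vertices into one frame. A direction that contains a large part contains exactly two large parts and no other vertices. These two parts occupy an antipodal pair, and their sizes differ by $O(1)$. Each sign is taken by $n/2+O(1)$ vertices.
\end{lemma}

\begin{proof}
By~\eqref{eq:weight}, all six coordinates are balanced up to $O(1)$. Also, since $d/D\le5/6$ for $d\in\{0,1,5\}$,
\begin{equation}\label{eq:far}
\text{no vertex outside a large part is at distance $0$, $1$ or $5$ from that part.}
\end{equation}
Let $\mu$ be the limiting distribution of $x_v$ for a random vertex $v$, and let $P_t$ be the probability that two independent samples from $\mu$ are at distance $t$. By balance, this distance has mean $5/2$ and is odd with probability $1/2$. As $P_1=P_5=0$, we get $P_3=1/2$ and $P_2+2P_4=1/2=P_0+P_2+P_4$. Hence $P_4=P_0>0$.

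So the support of $\mu$ contains two points $(\sigma_0,\pm h_1)$, for a suitable choice of the special coordinate. Let $\Lambda$ be the parity class of $h_1$. A vector outside $\Lambda$ is at distance $1$ from $h_1$ or from $-h_1$. By~\eqref{eq:far}, every vertex of sign $\sigma_0$ therefore has $h\in\Lambda$. These points have $\mu$-measure $1/2$ and all have the same sixth coordinate. The points of sign $-\sigma_0$ in the support thus have the other sixth coordinate, which means that they too have $h\in\Lambda$.

By~\eqref{eq:far}, if a large part sits at $(\sigma,h_i)$, the only other point of its direction that may be used is $(\sigma,-h_i)$. Balance and orthogonality show that $\mu$ gives the same mass to $h=h_i$ and to $h=-h_i$. Hence the support contains an antipodal pair of sign $-\sigma_0$, and the argument used for $\sigma_0$ shows that all vertices have $h\in\Lambda$.

Using balance and orthogonality again, the numbers of vertices with $h=h_i$ and with $h=-h_i$ differ by $O(1)$. So the point antipodal to a large part is occupied by a large part, and~\eqref{eq:far} gives the remaining claims.
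\end{proof}

\begin{lemma}\label{lem:shape}
The graphs of a fixed shape satisfy $c(G)=(\Psi+o(1))N$. Moreover, $\Psi\le90\cdot8^m$, and $\Psi=0$ if $S$ has more than eight parts.
\end{lemma}

\begin{proof}
Let $n_1,\dots,n_4$ be the actual sizes of the large parts. By Lemma~\ref{lem:frame}, it suffices to sum over the assignments that put these parts on two antipodal pairs of opposite signs, in different directions of a frame, and put $S$ in the other two directions.

Fix the pairing $ab|cd$. There are $10\cdot2\cdot12\cdot4=32\cdot30$ placements of the large parts: we choose the frame, the signs, the two directions and the order within each pair. By symmetry, let $ab$ have sign $+1$. The edges between large parts contribute
\[
4^{n_an_b+n_cn_d}\,3^{(n_a+n_b)(n_c+n_d)}=6^{(n-m)^2/4}\,(2/3)^{\Delta^2/4}\,2^{-((n_a-n_b)^2+(n_c-n_d)^2)/2}.
\]
A vertex of $S$ of sign $\sigma$ is at distance $2$ from the large parts of its own sign and at distance $3$ from the others. Its edges to the large parts contribute $6^{(n-m)/2}(2/3)^{\sigma\Delta/2}$. The eight points available to $S$ form a copy of $(\{\pm1\}^3,d_0)$, with $\sigma$ as the first coordinate. Since $(n-m)^2/4+m(n-m)/2=(n^2-m^2)/4$, we obtain~\eqref{eq:Psi}.

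There are $3\cdot32\cdot30\cdot8^m$ assignments, each with $\omega(x)\le N$, so $\Psi\le90\cdot8^m$. If $\omega(x)>0$, different parts of $S$ use different points, which gives the last claim.
\end{proof}

We now evaluate $\Psi$ when $S$ is a clique. The distances from any point of $(\{\pm1\}^3,d_0)$ to the other seven are $1,2,2,3,3,4,5$, with product $720$. So the product of all $28$ distances is $720^4$. It becomes $720^3$ when one point is removed, and $720^2d_0(y,y')$ when two points $y,y'$ are removed. Hence
\begin{gather*}
Z_{K_8}(z)=8!\,(5/9)^4,\qquad Z_{K_7}(z)=4\cdot7!\,(5/9)^3\,6^{-1/4}(z+z^{-1}),\\
Z_{K_6}(z)=6!\cdot720^2\cdot6^{-9}(16z^2+48+16z^{-2}).
\end{gather*}
This gives the following values.
\begin{equation}\label{eq:table}
\begin{array}{c|l|l}
\text{residue}&\text{shape}&\Psi\\\hline
0&(0,0,0,0;K_8)&28\cdot10^6/81>345679\\
1&(1,1,0,0;K_7)&\frac{31}{54}\cdot6^{-1/4}\cdot5600000/9>228231\\
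2&(0,0,0,0;K_6)&800000/3>266666\\
3&(0,0,0,0;K_7)&6^{-1/4}\cdot5600000/9>397564
\end{array}
\end{equation}
For comparison, if $8\mid n$ then Lemma~\ref{lem:frame} and~\eqref{eq:weight} give $c(T_8(n))/N\to10\binom42\,8!/32=75600$.

\begin{lemma}\label{lem:four}
If a convergent sequence satisfies $\lim c(G)/N\ge200000$, then it has exactly four large parts, each of size $n/4+O(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:frame} there are four, six or eight large parts, and if there are four then their sizes are as claimed.

Suppose that there are eight. Then there are no small parts. Choosing the frame, the signs of the four pairs (not all equal) and the order of the parts, we find at most $10\cdot14\cdot8!$ surviving assignments. So $\lim c(G)/N\le176400$.

Suppose that there are six. Then one sign is used by a single antipodal pair. By Lemma~\ref{lem:frame}, the size of each part in this pair is, up to $O(1)$, the sum of the sizes of two other large parts. So this pair consists of the two largest parts. The other four can be paired in three ways. Hence there are at most $10\cdot2\cdot3\cdot24\cdot8=32\cdot360$ placements of the large parts.

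The small parts use disjoint subsets of the remaining direction. By~\eqref{eq:weight}, it suffices to bound the sum $\Sigma$, over their placements, of the product of $D^{-1}$ over all pairs inside small parts. On a direction, $D$ is the product of a factor $3/2$ if the signs differ and a factor $4$ if the vectors $h$ differ. So a single part of size $t$ contributes at most $\gamma_t(2/3)\gamma_t(1/4)$, where
\[
\gamma_t(\theta)=\sum_{i=0}^t\binom ti\theta^{i(t-i)}.
\]
By Lemma~\ref{lem:gamma} in the appendix, $\gamma_t(2/3)<7$ and $\gamma_t(1/4)<3.3$. With at most two small parts, $\Sigma<(7\cdot3.3)^2<534$. With three, at least two of them sit at single points and the third lies in the remaining two points, so $\Sigma\le3\cdot12\cdot7=252$. With four, $\Sigma\le24$. Thus $\lim c(G)/N\le360\cdot534=192240$.

Both cases contradict the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
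By Corollary~\ref{cor:sym}, complete multipartite extremal graphs exist and have boundedly many parts. By~\eqref{eq:table}, $c(n)>228000N$ for large $n$. So Lemma~\ref{lem:four} applies to every convergent sequence of such graphs. It follows that there is a finite set of shapes containing, for all large $n$, every complete multipartite extremal graph.

Every shape of residue $j$ gives a graph of each large order $n\equiv j\pmod4$. By Lemma~\ref{lem:shape}, a shape that is extremal for infinitely many such $n$ therefore maximizes $\Psi$ among all shapes of residue $j$. This proves that $C_j$ exists, and gives the asymptotic formula. By Lemma~\ref{lem:shape} and~\eqref{eq:table}, in a maximizing shape the graph $S$ has at most eight parts and $m\ge4$.

It remains to exclude an extremal graph that is not complete multipartite. If there is one, consider the last deletion in Corollary~\ref{cor:sym}. It gives extremal graphs $K$ and $K+vw$, where $K$ is complete multipartite and has three distinct vertices $u,v,w$ in one part. We have just shown that $K$ has at most twelve parts.

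As $R(3,3,3)=17$ by~\cite{GG}, the graph $K$ has a good coloring that uses only the colors $1,2,3$. Let $\psi$ be its restriction to $K-u-v$, and consider $f_u$ and $f_v$ in $K+vw$. We have $f_u(\psi)>0$. Each extension of $\psi$ to $u$ gives two extensions to $v$: copy the colors at $u$, and give $vw$ color $4$ or $5$. So $f_v(\psi)\ge2f_u(\psi)$, contradicting Lemma~\ref{lem:sym}(a).
\end{proof}

The shapes in~\eqref{eq:table} are the best that we know. We have not compared them with all others.

\begin{conjecture}\label{conj}
For large $n$, the only $(3,3,3,3,3)$-extremal graph is the join of $T_4(n-m)$ with $K_m$, where $m=8,7,6,7$ for $n\equiv0,1,2,3\pmod4$, respectively.
\end{conjecture}

\section{$2$-colorings avoiding cliques of different orders}\label{sec:two}

Here we use model (B). The restricted color is the one in which the smaller clique is forbidden.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
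All colorings of $T_{\ell-1}(n)$ are good, which gives the lower bound. By Corollary~\ref{cor:sym}, some extremal graph $G$ is complete multipartite with fewer than $R(k,\ell)$ parts. Theorem~\ref{thm:count} with $q=\ell-1$ gives $c(G)\le a(G)=O(N)=O(2^{\ex(n,K_\ell)})$.
\end{proof}

For Theorem~\ref{thm:two} we start from the following result.

\begin{theorem}[Pikhurko and Staden~{\cite[Section~1.3]{PS2}}]\label{thm:PS}
For $k\ge3$ and large $n$, every $(k+1,k)$-extremal graph is complete $k$-partite, with one part of size at most $2(k-1)$ and the other sizes within $2(k-1)$ of each other. Moreover, the statement of Theorem~\ref{thm:two} holds for $k\le10$.
\end{theorem}

For an integer $m\ge0$ and $\xi\in\mathbb Z^q$ with $\sum_i\xi_i=j-m$, define
\[
F(m,\xi)=2^{(j-m^2-\sum_i\xi_i^2)/2}\Big(\sum_i2^{-\xi_i}\Big)^m.
\]
Call $\xi$ \emph{balanced} if its entries differ by at most one. If $\xi$ is balanced and $m\le q$, then $F(m,\xi)=f(m)$.

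\begin{lemma}\label{lem:opt}
Let $q\ge10$. If $(m,\xi)$ maximizes $F$, then $\xi$ is balanced and $m\le q$. Moreover, $f$ has a unique maximizer.
\end{lemma}

\begin{proof}
Let $\pi=2^{-\min\xi}/\sum_i2^{-\xi_i}$, so that $1/q\le\pi<1$, and let $g=\max\xi-\min\xi$. If $m\ge1$, decreasing $m$ by one and increasing a smallest entry of $\xi$ by one multiplies $F$ by $\pi(2-\pi)^{m-1}$. Hence
\begin{equation}\label{eq:m1}
\pi(2-\pi)^{m-1}\le1,
\end{equation}
which also holds for $m=0$. If $g\ge2$, moving a unit from a largest entry to a smallest entry multiplies $F$ by at least $2^{g-1}(1-\pi/2)^m$. Hence
\begin{equation}\label{eq:m2}
2^{g-1}(1-\pi/2)^m\le1\qquad\text{if } g\ge2.
\end{equation}

Suppose that $\pi\ge2/5$. Then $\pi(2-\pi)^2-1=(\pi-1)(\pi^2-3\pi+1)>0$, so $m\le2$ by~\eqref{eq:m1}. Now~\eqref{eq:m2} gives $g\le2$, whence $1/\pi\ge1+(q-1)/4>5/2$, a contradiction.

So $\pi<2/5$. If $m\le3$, then $(1-\pi/2)^m\ge(4/5)^3>1/2$. If $m\ge4$, then~\eqref{eq:m1} gives $m\pi<m(5/8)^{m-1}<1$, so again $(1-\pi/2)^m>1/2$. Thus $g\le1$ by~\eqref{eq:m2}. Finally,~\eqref{eq:m1} yields $(8/5)^{m-1}\le q$, and so $m\le q$.

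For $1\le m\le q$, the first move above shows that
\[
\rho_m:=\frac{f(m-1)}{f(m)}=\frac{2^m(t_m-1)^{m-1}}{t_m^m},\qquad\text{where}\quad t_m=\begin{cases}2q-j+m,&m\le j,\\ q+m-j,&m>j.\end{cases}
\]
Since $t_m>2$ and consecutive integers are coprime, $\rho_m\ne1$. For $m\ne j$ and $t=t_m$ we have
\[
\frac{\rho_{m+1}}{\rho_m}=2\Big(\frac t{t+1}\Big)^2\Big(\frac{t^2}{t^2-1}\Big)^{m-1}>1.
\]
If $j\ge1$, then $\rho_j\le2^{j-1}/q$, so $\rho_{j+1}/\rho_j\ge4(q/(q+1))^{j+1}>4/e>1$. Thus $\rho_m$ is strictly increasing and never equals $1$. It follows that $f$ has a unique maximizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Theorem~\ref{thm:PS} we may assume that $q\ge10$. Write $n=qt+j$. For fixed $(m,\xi)$, let $G$ be the complete multipartite graph with parts of sizes $n_i=t+\xi_i$, for $i\in[q]$, and a further part of size $m$. It has no $K_{k+1}$, so $c(G)=a(G)$.

By Lemma~\ref{lem:Gamma} and~\eqref{eq:gauss}, all but $o(N)$ of $W(G)$ comes from the assignments that map the $q$ large parts bijectively to $[q]$. The other $m$ vertices choose their classes independently. So Theorem~\ref{thm:count} gives
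\[
c(G)=2^{\sum_{i<i'}n_in_{i'}}\Big(\sum_i2^{\,n-m-n_i}\Big)^m+o(N)=(F(m,\xi)+o(1))\,2^{\ex(n,K_k)},
\]
where we used $\ex(n,K_k)=(n^2-qt^2-2tj-j)/2$.

By Theorem~\ref{thm:PS}, all large extremal graphs arise from a finite set of pairs $(m,\xi)$. A pair that occurs for infinitely many $n\equiv j\pmod q$ must maximize $F$. By Lemma~\ref{lem:opt}, it has $m=m^*$ and $\xi$ balanced.
\end{proof}

\section{Appendix}

We prove the numerical estimate used in Lemma~\ref{lem:four}.

\begin{lemma}\label{lem:gamma}
For every $t\ge1$ we have $\gamma_t(1/4)<3.3$ and $\gamma_t(2/3)<7$.
\end{lemma}

\begin{proof}
Since $i(t-i)\ge\frac t2\min\{i,t-i\}$, we have
\[
\gamma_t(\theta)\le2(1+\theta^{t/2})^t\le2\exp(t\theta^{t/2}).
\]
For $\theta=1/4$ this is at most $2e^{1/2}<3.3$. For $\theta=2/3$ it is decreasing for $t\ge5$, and it is less than $6.6$ at $t=11$. For $t=1,\dots,10$, the values of $\gamma_t(2/3)$, rounded up, are $2$, $3.4$, $4.7$, $5.6$, $5.8$, $5.3$, $4.5$, $3.8$, $3.2$ and $2.8$.
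\end{proof}

\end{document}
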